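\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\TK}{\mathcal{T}_K}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Haplotype frequencies after a soft sweep]
{A short proof of the haplotype distribution after a sweep from recurrent mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Soft selective sweep; Birth and death process with competition; Hoppe's urn;
GEM distribution; Lyapunov function}
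\subjclass[2020]{92D25, 60J27, 92D15, 60F05}

\begin{abstract}
When a beneficial allele is produced repeatedly by mutation, several mutant families may take
part in its fixation. For a birth and death process with competition, Smadi showed that their
frequencies at the end of the sweep, ranked by age, have three possible limits according to the
scale of the mutation probability: a single family, a GEM distribution, or no macroscopic family.
We give a short and self-contained proof of this theorem, which treats the three scales together.
Hoppe's urn gives the family sizes when the mutant population first reaches a fixed size, and two
drift inequalities carry the result to the end of the sweep.
\end{abstract}

\maketitle

\section*{Introduction}

In a large population, a favorable mutation can appear several times before any of its copies has
spread. The carriers of the new allele then split into families of distinct origins, each with its
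own genetic background. Such sweeps are called soft, and they have been observed in many species
\cite{MP}. The amount of diversity which survives them depends on the relative sizes of the
families.

Smadi \cite{Smadi} determined these sizes in an individual-based model of the type studied in
\cite{FM,Champagnat}, where the population size varies, selection results from competition, and
back mutations are allowed. If the carrying capacity is $K$, a single family prevails when the
mutation probability is well below $1/K$, the frequencies follow a GEM distribution when it is of
order $1/K$, and every family is negligible when it is well above $1/K$. This is Theorem~2 of
\cite{Smadi}. The purpose of the present paper is to give it an elementary proof.

The idea is to stop the process when the number of mutants reaches a constant $L$, instead of
following it to a size of order $K$. Up to that time only a tight number of events has affected
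the mutants, and their families are described in the limit by an urn whose law is known exactly.
After that time, one Lyapunov function shows that the frequencies hardly move during a time
$o(K)$, and a second one shows that the sweep is over within such a time. Neither function needs
to know which phase of the sweep is in progress.

Several ingredients come from earlier work. Pennings and Hermisson \cite{PH} found, in a
Wright--Fisher model, that the mutational origins of a sample approximately obey the Ewens formula
whatever the path of the selected allele. Hermisson and Pfaffelhuber \cite{HP} recovered this from
Hoppe's urn \cite{Hoppe} through a Yule approximation. GEM limits for branching processes with
immigration are due to Tavar\'e \cite{Tavare} and Richard \cite{Richard}, and urns with deletions
are studied in \cite{DRW}. The age-ordered urn identity that we use is classical
\cite{DT,DJ,GP}; we include a proof. The plan of identifying the frequencies early and then showing
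that they stay put is that of \cite{Smadi}, which also uses their martingale property and bounds on
the inverse of the mutant population size. Finally, proving competitive exclusion with a quotient
of powers of the two population sizes goes back to Volterra \cite{Volterra}. Our contribution is
the reduction to a fixed level $L$ together with the two global inequalities of
Lemma~\ref{lemdrift}.

Section~\ref{secmodel} sets up the model. The results are stated in Section~\ref{secresults}, and
Section~\ref{secdiscussion} compares the two proofs. Section~\ref{sectools} contains the urn
identity and a confinement estimate. The theorem is proved in Section~\ref{secproof}.
Section~\ref{secrare} and the Appendix are only needed for exponentially small mutation
probabilities.

\section{Model}\label{secmodel}

Each individual carries an allele $A$ or $a$. We write $X(t)$ and $Y(t)$ for the numbers of $A$-
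and $a$-individuals at time $t$, and set $x=X/K$, $y=Y/K$. An individual of type $\alpha$ gives
birth at rate $f_\alpha>0$ and dies at rate $D_\alpha+C_{\alpha,A}x+C_{\alpha,a}y$, where all the
coefficients are nonnegative and $C_{\alpha,\alpha}>0$. The child of an $A$-individual is of type
$a$ with probability $\mu_K^{Aa}$ (a mutation), and the child of an $a$-individual is of type $A$
with probability $\mu_K^{aA}$ (a back mutation). Put
$$ r_\alpha:=f_\alpha-D_\alpha,\qquad g_\alpha:=r_\alpha-C_{\alpha,A}x-C_{\alpha,a}y,\qquad
\bar n_\alpha:=r_\alpha/C_{\alpha,\alpha}. $$
The invasion fitnesses are $S_{aA}:=r_a-C_{a,A}\bar n_A$ and $S_{Aa}:=r_A-C_{A,a}\bar n_a$. We
always assume that
\begin{equation}\label{standing}
\bar n_A>0,\quad \bar n_a>0,\quad S_{Aa}<0<S_{aA},\qquad
(X(0),Y(0))=(\lfloor \bar n_AK\rfloor,1).
\end{equation}
The three scales considered in \cite{Smadi} are the following. In each of them $\mu_K^{aA}$
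satisfies the analogous condition, of which we only use that $\mu_K^{aA}\to0$.

\begin{ass}\label{ass1} $\mu_K^{Aa}=o(1/(K\log K))$. \end{ass}
\begin{ass}\label{ass2} $\mu_K^{Aa}\sim\lambda^{Aa}K^{-1}$ with $\lambda^{Aa}>0$. \end{ass}
\begin{ass}\label{ass3} $\mu_K^{Aa}\sim\lambda^{Aa}K^{-1+\beta}$ with $\lambda^{Aa}>0$ and
$0<\beta<1$. \end{ass}

We call \emph{steps} the four kinds of events which involve an $a$-individual. Their rates are
\begin{equation}\label{rates}
\begin{array}{lll}
\text{clonal birth:} & bY, & b:=f_a(1-\mu_K^{aA}),\\
\text{death:} & dY, & d:=f_a-g_a,\\
\text{mutation:} & m, & m:=f_A\mu_K^{Aa}Kx,\\
\text{back mutation:} & f_a\mu_K^{aA}Y. &
\end{array}
\end{equation}
The initial $a$-individual and each later mutant found a \emph{family}, which consists of the
founder and its descendants through clonal births. The \emph{composition} at time $t$ is the list
of the sizes of the living families, from the oldest to the youngest. Dividing it by $Y(t)$ and
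appending zeros gives the frequency vector $F(t)=(F_1(t),F_2(t),\dots)$. We set $F(t)=0$ if
$Y(t)=0$.

Let $X^*(t)$ be the number of $A$-individuals with no ancestor of type $a$. The sweep ends at
$T_F^K:=\inf\{t:X^*(t)=0\}$, and the population is observed at time
$$ \TK:=T_F^K+h_K, $$
where $h_K\geq0$ is deterministic and $h_K=o(K)$. In \cite{Smadi}, $h_K$ is written $Gf_K$.

\section{Results}\label{secresults}

\begin{defi}
Let $0<\theta<\infty$, and let $B_1,B_2,\dots$ be independent with density
$\theta(1-u)^{\theta-1}$ on $[0,1]$. The law of the sequence $P_i=B_i\prod_{j<i}(1-B_j)$,
$i\geq1$, is denoted by $\mathrm{GEM}(\theta)$. Almost surely, all the $P_i$ are positive and their
sum is $1$.
\end{defi}

\begin{theo}\label{theomain}
Assume \eqref{standing}, that $\mu_K^{Aa}$ and $\mu_K^{aA}$ tend to $0$, and that
$$ f_A\bar n_AK\mu_K^{Aa}/f_a\ \longrightarrow\ \theta\in[0,\infty]. $$
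If $\theta=0$, assume also that $\log(1/\mu_K^{Aa})=o(K)$. Then $\P(Y(\TK)>0)\to1$, and:
\begin{enumerate}
\item if $\theta=0$, then $F(\TK)\to(1,0,0,\dots)$ in probability in $\ell^1$;
\item if $0<\theta<\infty$, then $F(\TK)$ converges in law in $\ell^1$ to $\mathrm{GEM}(\theta)$;
\item if $\theta=\infty$, then $\sup_iF_i(\TK)\to0$ in probability.
\end{enumerate}
\end{theo}

Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3} give respectively $\theta=0$,
$\theta=f_A\bar n_A\lambda^{Aa}/f_a$ and $\theta=\infty$. Convergence in $\ell^1$ implies
convergence for the supremum norm, which is the norm used in \cite{Smadi}.

The lower bound on $\mu_K^{Aa}$ is the one imposed in \cite[Theorem~1]{Champagnat}, to which
\cite{Smadi} refers for point (1) without repeating it. Some such bound is necessary. If
$\mu_K^{Aa}=0$, the only mutant dies childless with probability at least $D_a/(D_a+f_a)$, and there
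are then no frequencies to speak of. The next statement shows that this is the only obstruction,
so that Assumption~\ref{ass1} is entirely covered.

\begin{pro}\label{prorare}
Under \eqref{standing} and Assumption \ref{ass1}, with no lower bound on $\mu_K^{Aa}$,
$$ \P\big(Y(\TK)>0,\ F(\TK)\neq(1,0,0,\dots)\big)\to0. $$
\end{pro}

Identity by descent is read off from Theorem~\ref{theomain}.

\begin{cor}\label{coribd}
Under the assumptions of Theorem \ref{theomain}, two $a$-individuals drawn independently and
uniformly at time $\TK$ belong to the same family with a probability tending to $1/(1+\theta)$.
\end{cor}

\begin{proof}
This probability is $\E[\sum_iF_i(\TK)^2]$, which settles the cases $\theta=0$ and
$\theta=\infty$. Otherwise its limit $s=\E[\sum_iP_i^2]$ solves $s=\E[B_1^2]+s\,\E[(1-B_1)^2]$,
whence $s=1/(1+\theta)$.
\end{proof}

\begin{rem}
In the arXiv text of \cite{Smadi}, the GEM parameter is printed with $\lambda^{aA}$, although the
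proof there uses the rate from $A$ to $a$, as we do. Its Corollary~2.1 has $2\theta$ where
Corollary~\ref{coribd} has $\theta$.
\end{rem}

\section{Discussion}\label{secdiscussion}

\subsection{Comparison with the original proof}
The argument of \cite{Smadi} brackets each family between two branching processes, compares these
in $L^2$, and applies the limit theorem of \cite{Richard}. It then follows the frequencies
separately through the growth of the mutant population, a phase governed by the Lotka--Volterra
system, and the decline of the resident. It also relies on the asymptotics of $T_F^K$ and on exit
time estimates from \cite{Champagnat}. Points (1) and (3) are obtained by other arguments.

None of these results is used below. Our tools are Dynkin's formula, Markov's inequality and the
law of large numbers for i.i.d.\ variables. We do not revisit the other results of \cite{Smadi},
on the exact duration of the sweep and on mutation probabilities of order one.

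\subsection{Role of the assumptions}
The signs of the invasion fitnesses serve only to obtain Lemma~\ref{lemdrift}, and the scale of
back mutations plays no role. After the mutants have reached the level $L$, the mean square
displacement of the frequencies during a time $u$ is controlled by $1/L+u/K$. This is where the
condition $h_K=o(K)$ enters.

\section{Urn identity and confinement}\label{sectools}

\subsection{Hoppe's urn with deletions}
Fix $\theta\in[0,\infty]$. We define two random operations on a list $(n_1,\dots,n_k)$ of positive
integers with total $n$.
\begin{itemize}
\item An \emph{addition} increases $n_i$ by one with probability $n_i/(n+\theta)$, and appends a
new part equal to $1$ with probability $\theta/(n+\theta)$. It always appends a new part if $n=0$
or $\theta=\infty$.
\item A \emph{deletion} decreases $n_i$ by one with probability $n_i/n$, and erases this part if
it becomes zero.
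\end{itemize}
Let $\pi_n$ be the law obtained after $n$ additions to the empty list. An addition thus maps
$\pi_n$ to $\pi_{n+1}$. Note that $\pi_n$ is concentrated on $(n)$ if $\theta=0$, and on
$(1,\dots,1)$ if $\theta=\infty$.

\begin{lem}\label{lemurn}
A deletion maps $\pi_n$ to $\pi_{n-1}$. If $0<\theta<\infty$, a list with law $\pi_n$, divided by
$n$, converges to $\mathrm{GEM}(\theta)$ in the sense of finite-dimensional distributions.
\end{lem}

\begin{proof}
We may assume $0<\theta<\infty$. Given $(P_i)$ with law $\mathrm{GEM}(\theta)$, throw $n$ balls
independently into boxes $1,2,\dots$ with probabilities $P_1,P_2,\dots$ Let $\tilde\pi_n$ be the law
of the list of nonzero occupation numbers, in the order of the boxes. Both assertions hold for
$\tilde\pi_n$, the first by exchangeability of the balls, and the second by the law of large
numbers and the positivity of the $P_i$. So it suffices to check that $\tilde\pi_n=\pi_n$.

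The first box receives $j$ balls with probability
$$ \binom nj\E[B_1^j(1-B_1)^{n-j}]
=\frac{\theta\,n!}{\Gamma(n+\theta+1)}\cdot\frac{\Gamma(\theta+n-j)}{(n-j)!}. $$
Given this, the other balls form the same model with $n-j$ balls. In particular we start afresh if
$j=0$. In the urn, the first part equals $j$ after $n$ additions with probability
$$ \binom{n-1}{j-1}
\frac{(j-1)!\;\theta(\theta+1)\cdots(\theta+n-j-1)}{(\theta+1)\cdots(\theta+n-1)}
=\frac{\theta\,(n-1)!}{\Gamma(n+\theta)}\cdot\frac{\Gamma(\theta+n-j)}{(n-j)!}. $$
Given which additions went to the first part, the other $n-j$ build the remaining parts by the same
rule. The two expressions are proportional as functions of $j\in\{1,\dots,n\}$. Hence the first
part has the same law under $\tilde\pi_n$ and $\pi_n$, and we conclude by induction on $n$.
\end{proof}

\subsection{Confinement of the population sizes}
From here to the end of Section~\ref{secproof} we make the assumptions of Theorem~\ref{theomain}.
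We fix an integer $L\geq2$ and set
$$ \tau:=\inf\{t:Y(t)=L\}. $$
Unless otherwise stated, limits are taken as $K\to\infty$ with $L$ fixed, and inequalities hold for
$K$ large enough. The letters $c,C$ denote positive constants which do not depend on $K$ or $L$ and
may change from line to line. We write $\cL$ for the generator of the process, and w.h.p.\ for
``with probability tending to one''.

For $0<\eta<\bar n_A$, let $\zeta_\eta$ be the first time $t$ at which
$$ x(t)>\bar n_A+\eta,\qquad\text{or}\qquad y(t)>\bar n_a+\eta,\qquad\text{or}\qquad
t\leq\tau\ \text{ and }\ x(t)<\bar n_A-\eta. $$

\begin{lem}\label{lemconf}
If $\log s_K=o(K)$, then $\P(\zeta_\eta\leq s_K)\to0$.
\end{lem}

\begin{proof}
Before $\zeta_\eta$ the total jump rate is at most $CK$, and
$$ \cL X=K(xg_A+o(1)),\qquad \cL Y=K(yg_a+o(1)). $$
Moreover $g_A\leq C_{A,A}(\bar n_A-x)$ and $g_a\leq C_{a,a}(\bar n_a-y)$, while
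$g_A=C_{A,A}(\bar n_A-x)+o(1)$ before $\tau$. Let $W$ be one of the three processes
$$ X-(\bar n_A+\eta/2)K,\qquad Y-(\bar n_a+\eta/2)K,\qquad (\bar n_A-\eta/2)K-X, $$
stopped at $\zeta_\eta$, the third one being also stopped at $\tau$. Then $W(0)\leq0$, the jumps of
$W$ are $\pm1$, and until it is stopped $\cL W\leq-cK$ whenever $W\geq0$. For a small fixed
$\lambda>0$ we therefore have
$$ \cL e^{\lambda W}\leq e^{\lambda W}\big(\lambda\cL W+\lambda^2CK\big)\leq CK, $$
the middle term being nonpositive when $W\geq0$. Thus $\E[e^{\lambda W(s_K)}]\leq1+CKs_K$. On
$\{\zeta_\eta\leq s_K\}$ one of the three variables $W(s_K)$ exceeds $\eta K/2$, so this event has
probability at most $3(1+CKs_K)e^{-\lambda\eta K/2}\to0$.
\end{proof}

\section{Proof of Theorem \ref{theomain}}\label{secproof}

\subsection{Up to the level $L$}
Put $t_K:=1/\mu_K^{Aa}$. In all three cases $\log t_K=o(K)$.

\begin{lem}\label{lemfirst}
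W.h.p., $\tau\leq t_K$ and $\tau<T_F^K$. The composition at time $\tau$ converges in law to
$\pi_L$.
\end{lem}

\begin{proof}
Lemma~\ref{lemconf} holds for every small $\eta$, so there is a sequence $\eta_K\to0$ such that
w.h.p.\ $|x-\bar n_A|\leq\eta_K$ on $[0,\tau\wedge t_K]$. In the rates \eqref{rates}, replace $x$ by
its projection on $[\bar n_A-\eta_K,\bar n_A+\eta_K]$. W.h.p.\ this does not alter the process on
$[0,\tau\wedge t_K]$, and it suffices to treat the modified process. For it, uniformly before
$\tau$,
$$ b\to f_a,\qquad d\to f_a-S_{aA},\qquad m/b\to\theta,\qquad f_a\mu_K^{aA}Y\to0. $$

The nature of each step is chosen in proportion to the rates at the moment when it occurs. Hence,
for every $j$, the law of the first $j$ steps (stopped at $\tau$) converges to that of the following
chain, which has no back mutations. From a list of total $n$, it performs an addition with
probability
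$$ p_n=\frac{f_a(n+\theta)}{f_a(n+\theta)+(f_a-S_{aA})n}\qquad
(p_n=1\text{ if }n=0\text{ or }\theta=\infty), $$
and a deletion otherwise. Its totals form a Markov chain with $p_n>0$, so they reach $L$ almost
surely. Given the sequence of totals, the list is obtained from $(1)$, which has law $\pi_1$, by a
prescribed sequence of additions and deletions. By Lemma~\ref{lemurn}, it has law $\pi_L$ when the
total first equals $L$.

It follows that the number of steps up to $\tau$ is tight, that w.h.p.\ none of them is a back
mutation, and that the composition at $\tau$ converges in law to $\pi_L$. Steps occur at rate at
least $m\geq cK/t_K$, so any fixed number of them takes a mean time $O(t_K/K)$. Hence w.h.p.\
$\tau\leq t_K$, and $X^*=X>0$ on $[0,\tau]$.
\end{proof}

\subsection{Two drift inequalities}
Fix $\eta\in(0,\bar n_A)$ with $C_{a,A}\eta\leq S_{aA}/2$, and write $\zeta=\zeta_\eta$. By
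Lemmas~\ref{lemconf} and~\ref{lemfirst}, the event
$$ \cE:=\{\tau\leq t_K,\ \tau<T_F^K\wedge\zeta\} $$
holds w.h.p. It is determined at time $\tau$, and we now work on it.

Number the families alive at time $\tau$ by decreasing age, give the next numbers to later families
as they appear, and keep these numbers fixed. For $t\geq\tau$, let $R(t)$ be the vector of their
frequencies among the $a$-individuals. Thus $R(\tau)=F(\tau)$, and $F(t)$ is obtained from $R(t)$ by
skipping the extinct families. Set
$$ v:=F(\tau)\ \text{ if }\theta<\infty,\qquad v:=0\ \text{ if }\theta=\infty. $$

\begin{lem}\label{lemdrift}
There are constants $q,\kappa,M>0$ and an integer $L_0\geq1$, independent of $K$ and $L$, such that
$$ U:=\frac{X^*}{Y^{q}}\qquad\text{and}\qquad\Phi:=\|R-v\|_2^2+\frac MY $$
satisfy $\cL U\leq-\kappa U$ and $\cL\Phi\leq C/K$ at all times in $[\tau,\zeta)$ at which $Y>L_0$.
\end{lem}

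\begin{proof}
Before $\zeta$, the rates $b$ and $d$ are bounded. Fix $p>0$. For $Y\geq2$ we have
$(Y\pm1)^{-p}-Y^{-p}\leq Y^{-p}(\mp p/Y+C/Y^2)$, and mutations can only decrease $Y^{-p}$. Since
$b-d=g_a-o(1)$, this gives
\begin{equation}\label{negmom}
\cL Y^{-p}\leq Y^{-p}\big(-p\,g_a+C/Y+o(1)\big).
\end{equation}

\smallskip\noindent\textbf{The function $U$.}
The conditions $S_{aA}>0$ and $S_{Aa}<0$ read $(r_A/r_a)C_{a,A}<C_{A,A}$ and
$(r_A/r_a)C_{a,a}<C_{A,a}$. We can therefore choose $q>r_A/r_a$ with $qC_{a,A}\leq C_{A,A}$ and
$qC_{a,a}\leq C_{A,a}$. For all $x,y\geq0$ we then have
$$ g_A-q\,g_a\leq r_A-q\,r_a=:-2\kappa<0. $$
Now $\cL X^*\leq g_AX^*$, and no event changes both $X^*$ and $Y$. So \eqref{negmom} yields
$\cL U\leq U(-2\kappa+C/Y+o(1))$, which is at most $-\kappa U$ if $Y>L_0$ and $L_0$ is large.

\smallskip\noindent\textbf{The function $\Phi$.}
By the choice of $\eta$, $g_a\geq S_{aA}/2-C_{a,a}Y/K$. Taking $p=1$ in \eqref{negmom}, and
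increasing $L_0$ if necessary, we get
\begin{equation}\label{inverse}
\cL\frac1Y\leq-\frac{S_{aA}}{4Y}+\frac{C_{a,a}}K.
\end{equation}
It is enough to prove that $\cL\|R-v\|_2^2\leq C_1/Y$ for a constant $C_1$, since we can then take
$M=4C_1/S_{aA}$ and add $M$ times \eqref{inverse}.

Let $(e_i)$ be the canonical basis. A clonal birth or a death picks a family $J$ with law $R$, and
moves $R$ by $\pm(e_J-R)/(Y\pm1)$. This increment has mean zero and norm at most $C/Y$, so the mean
change of $\|R-v\|_2^2$ is at most $C/Y^2$. As these events occur at rate at most $CY$, they
contribute at most $C/Y$.

There remain the mutations. If $\theta<\infty$, they occur at rate $m\leq C$ and move $R$ by at
most $2/Y$ in norm. Since $\|R-v\|_2\leq2$, they also contribute at most $C/Y$. If $\theta=\infty$,
then $v=0$, and a mutation replaces $\|R\|_2^2$ by
$$ \frac{Y^2\|R\|_2^2+1}{(Y+1)^2}\leq\|R\|_2^2, $$
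where we used $\|R\|_2^2\geq1/Y$. Their contribution is then nonpositive.
\end{proof}

\subsection{From the level $L$ to the observation time}

\begin{lem}\label{lemfreeze}
Let $L>L_0$ and $0<\eps<1$. With probability at least $1-C/(L\eps^2)-o(1)$, where $C$ does not
depend on $\eps$,
$$ \tau<\TK<\infty,\qquad Y(\TK)>0\qquad\text{and}\qquad\|R(\TK)-v\|_2\leq\eps. $$
\end{lem}

\begin{proof}
Put $u_K:=\sqrt K+h_K=o(K)$, and define on $\cE$ the stopping times
$$ \sigma:=\zeta\wedge\inf\{t\geq\tau:Y(t)=L_0\},\qquad\rho:=\sigma\wedge\TK\wedge(\tau+u_K). $$
If $\theta<\infty$, then $\Phi(\tau)=M/L$. If $\theta=\infty$, then $\Phi(\tau)$ is bounded, and
w.h.p.\ it equals $(1+M)/L$ by Lemma~\ref{lemfirst}. Dynkin's formula and Lemma~\ref{lemdrift} give
$$ \E[\Phi(\rho)\mathbf 1_\cE]\leq\E[\Phi(\tau)\mathbf 1_\cE]+Cu_K/K\leq C/L+o(1). $$
By Markov's inequality, outside an event of probability $C/(L\eps^2)+o(1)$, the event $\cE$ holds
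and $\Phi(\rho)<\min(\eps^2,M/L_0)$. This implies $\|R(\rho)-v\|_2\leq\eps$ and $Y(\rho)>L_0$.

It remains to see that $\rho=\TK$. When $Y(\rho)>L_0$, this can fail in only two ways. The first is
that $\rho=\zeta$. Then $\zeta\leq t_K+u_K$, which has vanishing probability by
Lemma~\ref{lemconf}. The second is that $\tau+u_K<\sigma\wedge\TK$. Then
$\tau+\sqrt K<\sigma\wedge T_F^K$, so that $X^*\geq1$ and $Y\leq CK$ at time $\tau+\sqrt K$, and
$$ U(\tau+\sqrt K)\geq cK^{-q}. $$
By Lemma~\ref{lemdrift}, $e^{\kappa(t-\tau)}U(t)$, started at $\tau$ and stopped at $\sigma$, is a
nonnegative supermartingale with initial value at most $CK$. The second possibility thus has
probability at most $CK^{1+q}e^{-\kappa\sqrt K}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Letting $L\to\infty$ in Lemma~\ref{lemfreeze} shows that $Y(\TK)>0$ w.h.p. It also proves point
(3), since $v=0$ in that case and $\sup_iF_i\leq\|R\|_2$.

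Suppose now that $\theta<\infty$. If $\theta=0$, let $P=(1,0,0,\dots)$ and $k=1$. Otherwise, let $P$
have law $\mathrm{GEM}(\theta)$ and let $k\geq1$ be arbitrary. By Lemmas~\ref{lemfirst}
and~\ref{lemurn}, $(F_i(\tau))_{i\leq k}$ converges in law to $(P_i)_{i\leq k}$ as $K\to\infty$ and
then $L\to\infty$.

On the event of Lemma~\ref{lemfreeze}, if $\min_{i\leq k}F_i(\tau)>\eps$, the $k$ oldest families
at time $\tau$ are still alive at time $\TK$. They are then still the $k$ oldest, so
$F_i(\TK)=R_i(\TK)$ for $i\leq k$. Consequently
$$ \limsup_{L\to\infty}\,\limsup_{K\to\infty}\,
\P\Big(\max_{i\leq k}|F_i(\TK)-F_i(\tau)|>\eps\Big)\leq\P\Big(\min_{i\leq k}P_i\leq\eps\Big). $$
As $\eps$ decreases to $0$, the left side is nondecreasing and the right side tends to $0$. So the
left side vanishes for every $\eps$, and $(F_i(\TK))_{i\leq k}$ converges in law to
$(P_i)_{i\leq k}$.

Finally, $\sum_{i>k}F_i(\TK)\leq1-\sum_{i\leq k}F_i(\TK)$, and this bound converges in law to
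$\sum_{i>k}P_i$. The latter is zero if $\theta=0$, and tends to zero as $k\to\infty$ otherwise. The
convergence therefore holds in $\ell^1$, which proves points (1) and (2).
\end{proof}

\section{Proof of Proposition \ref{prorare}}\label{secrare}

The triple $(X^*,X,Y)$ is itself a Markov chain, and its path determines $\TK$. Given this path,
the composition undergoes a deletion at each downward jump of $Y$, and at each upward jump an
addition whose parameter is the current value of $m/b$. By Lemma~\ref{lemglobal} we may restrict
attention to paths with $\sup_t(X+Y)\leq CK$. Along them,
$m/b\leq\theta_K:=CK\mu_K^{Aa}=o(1/\log K)$.

Using independent coins, declare some clonal children to be founders as well, in such a way that
an upward jump from $n\geq1$ founds a family with probability exactly $\theta_K/(n+\theta_K)$. This
only splits existing families. By Lemma~\ref{lemurn}, the new composition at time $\TK$ has
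conditional law $\pi_n$ with parameter $\theta_K$, where $n=Y(\TK)\leq CK$. The probability that it
has two parts or more is at most
$$ \sum_{j=1}^{n-1}\frac{\theta_K}{j+\theta_K}\leq C\theta_K\log K\to0. $$
The same bound holds for the true composition. \qed

\appendix
\section{Technical result}

\begin{lem}\label{lemglobal}
Whatever the mutation probabilities, $T_F^K<\infty$ almost surely, and there is a constant $C$ such
that $\P(\sup_{t\geq0}(X(t)+Y(t))>CK)\to0$.
\end{lem}

\begin{proof}
The total size $Z=X+Y$ jumps up at rate at most $\bar fZ$, where $\bar f=f_A\vee f_a$. It jumps down
at rate at least $(C_{A,A}X^2+C_{a,a}Y^2)/K\geq cZ^2/K$. Choose $\gamma\geq\bar f/c$ such that
$Z(0)\leq\gamma K$, and let $\psi(n)=\sum_{j=0}^{n-1}j!/(\gamma K)^j$. Then
$$ \cL\psi(Z)\leq\frac{Z\cdot Z!}{(\gamma K)^Z}\,(\bar f-c\gamma)\leq0, $$
so $\psi(Z)$ is a nonnegative supermartingale. Since $\psi(Z(0))\leq\gamma K$ and
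$n!\geq(n/e)^n$,
$$ \P\Big(\sup_{t\geq0}Z(t)>n\Big)\leq\frac{\psi(Z(0))}{\psi(n+1)}
\leq\gamma K\Big(\frac{e\gamma K}{n}\Big)^n. $$
Taking $n=\lceil3\gamma K\rceil$ gives the second assertion. Letting $n\to\infty$ with $K$ fixed
shows that $Z$ is almost surely bounded. As extinction is accessible from every state, it occurs
almost surely, and $T_F^K<\infty$.
\end{proof}

\end{document}
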